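\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rc}{\mathrm{rc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Rainbow connection number two at the Dirac threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has rainbow connection number at most $2$ if its edges can be coloured red and blue so that any two non-adjacent vertices are joined by a path with one edge of each colour. It is an open question whether minimum degree $n/2$ forces this in a graph of order $n$. We show that it does so up to $n^{o(1)}$ exceptional pairs, and up to a bounded number of pairs if $n$ is odd; the previous bound was $o(n^2)$. The degree condition is sharp: at minimum degree $(n-1)/2$, the number of exceptional pairs needed in the worst case lies between $(1/8-o(1))n$ and $O(n\log n)$. Moreover, for large $n$ the question has a positive answer for every graph in which the non-adjacent pairs with at most $n^{\epsilon}$ common neighbours form no odd cycle.
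\end{abstract}

\section{Introduction}

Chartrand, Johns, McKeon and Zhang \cite{cjmz} defined the \emph{rainbow connection number} $\rc(G)$ of a graph $G$ as follows. A path in an edge-coloured graph is \emph{rainbow} if no colour is repeated on it, and $\rc(G)$ is the least number of colours in an edge colouring which provides a rainbow path between any two vertices. Only complete graphs have $\rc(G)\le1$, but it is already NP-complete to decide whether $\rc(G)=2$, as shown by Chakraborty, Fischer, Matsliah and Yuster \cite{cfmy}.

We are interested in degree conditions which force $\rc(G)\le 2$. Throughout, $G=(V,E)$ has $n$ vertices and minimum degree $\delta(G)$. Diameter at most $2$ is necessary, and is guaranteed by $\delta(G)\ge (n-1)/2$. Caro, Lev, Roditty, Tuza and Yuster \cite{clrty} used a uniformly random colouring to prove that $\delta(G)\ge n/2+\log_2 n$ implies $\rc(G)\le2$. A question going back to their paper asks whether Dirac's condition $\delta(G)\ge n/2$ is enough.

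Bar\'at, Boyadzhiyska and Freschi \cite{bbf} recently answered this for large graphs which split into two sets of size $m=n/2$ so that every vertex has at most $\sqrt m/3$ neighbours in its own set, or so that every vertex has at most $(\log_2m)/8$ neighbours in the other set. They also considered the graph $H_k(G)$ on $V$ whose edges are the non-adjacent pairs of $G$ with at most $k$ common neighbours. For fixed $C\ge4$ and large $n$, they showed that $\rc(G)\le2$ if non-adjacent vertices have degree sum at least $n-1+C$ and $H_{n^{8/(2C+1)}}(G)$ is bipartite.

For general graphs they proved an approximate statement. From now on, a \emph{pair} always consists of two distinct non-adjacent vertices. Given a red--blue edge colouring, call a pair \emph{bad} if no rainbow path joins its vertices, and let $b(G)$ be the least number of bad pairs in such a colouring. Thus $\rc(G)\le2$ if and only if $b(G)=0$. It is shown in \cite{bbf} that $\delta(G)\ge(n-1)/2$ implies $b(G)=o(n^2)$, and that a power of a cycle with $\delta(G)=(n-1)/2$ has $b(G)\ge1$. We will show that $b(G)$ is far smaller than $n^2$, and that its worst-case behaviour changes abruptly at Dirac's bound.

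\begin{theorem}\label{dirac}
If $\delta(G)\ge n/2$, then $b(G)\le n^{o(1)}$. If $\delta(G)>n/2$, and so in particular if $\delta(G)\ge n/2$ and $n$ is odd, then $b(G)$ is bounded by an absolute constant.
\end{theorem}

\begin{theorem}\label{below}
If $\delta(G)\ge(n-1)/2$, then $b(G)=O(n\log n)$. For every odd $n\ge19$ there is a graph $G$ with $\delta(G)=(n-1)/2$, $\rc(G)>2$ and $b(G)\ge(1/8-o(1))n$.
\end{theorem}

Bad pairs can be avoided altogether unless the graph has a particular structure.

\begin{theorem}\label{exact}
Let $\epsilon>0$ and let $n$ be sufficiently large. If $\delta(G)\ge n/2$ and $H_{n^\epsilon}(G)$ is bipartite, then $\rc(G)\le2$. If $\delta(G)>n/2$, then $n^\epsilon$ may be replaced by an absolute constant.
\end{theorem}

Two vertices which both have at least $|U|/2+n^\epsilon$ neighbours in a set $U$ have at least $2n^\epsilon$ common neighbours. This gives the following extension of the two results of \cite{bbf} for minimum degree $n/2$.

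\begin{corollary}
Let $\epsilon>0$, let $n$ be sufficiently large and let $\delta(G)\ge n/2$. Suppose that there is a partition $V=V_1\cup V_2$ such that each vertex has at least $|V_i|/2+n^\epsilon$ neighbours in $V_i$ for some $i\in\{1,2\}$. Then $\rc(G)\le2$.
\end{corollary}

We do not settle the question of \cite{clrty} in full: it remains open for the graphs not covered by Theorem~\ref{exact}. Our proofs use the minimum degree only through the degree sums of pairs, so the corresponding Ore-type conditions suffice.

We colour the edges according to a bipartition of $V$ and then change the colours of a sparse random set of edges. The idea of using a bipartition for the pairs with few common neighbours, and random edges for the others, is due to \cite{bbf}. Colouring in two rounds, with these two kinds of pairs handled separately, was used earlier by Heckel and Riordan \cite{hr} for random graphs. The new points are that a suitable bipartition can be extracted from any large set of vertices with similar neighbourhoods, and a way of protecting pairs which have only two common neighbours.

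We need some terminology. For a pair $P=\{u,v\}$, let $S(P)$ be its set of common neighbours and $s(P)=|S(P)|$ its \emph{codegree}. The paths $uzv$ with $z\in S(P)$ are the \emph{routes} of $P$, and $E(P)$ is the set of the $2s(P)$ edges on them. Let $M(P)$ be the set of vertices outside $P$ adjacent to both or to neither of $u$ and $v$. We call $P$ \emph{tight}, and its vertices \emph{partners}, if $s(P)=2$. A \emph{signing} is a map $\sigma:V\to\{-1,1\}$. The pair $P$ is \emph{like} if $\sigma(u)=\sigma(v)$, and \emph{unlike} otherwise.

Write $N[x]$ for the closed neighbourhood of $x$, and let
\[
 \rho(x,y)=\min\bigl\{|N[x]\triangle N[y]|,\ n-|N[x]\triangle N[y]|\bigr\}.
\]
This is Hamming distance up to complementation, so it satisfies the triangle inequality. Let $B(x,r)=\{y:\rho(x,y)\le r\}$, and define
\[
 t(G)=\max\bigl\{|B(x,r)|/r^2 : x\in V,\ r=1,2,\ldots\bigr\}.
\]

\begin{definition}
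For $q:E\to[0,1]$, the \emph{load} $\lambda(e)$ of an edge $e$ is the sum of $q(f)+q(f')$ over all tight pairs $P$ with $e\in E(P)$, where $f,f'$ form the route of $P$ not containing $e$. We call $q$ a \emph{$t$-weighting} if every edge $e$ with $q(e)>0$ satisfies
\[
 q(e)\le t^{-2/3}\qquad\text{and}\qquad\lambda(e)\le1/100.
\]
It \emph{serves} a pair $P$ if $q(P):=\sum_{e\in E(P)}q(e)\ge\max\{100\log t,\ s(P)/t^3\}$.
\end{definition}

Our upper bounds rest on three propositions.

\begin{proposition}\label{signs}
Let $G$ be any graph, let $r\ge1$ be an integer and let $X\subseteq B(x,r)$ for some vertex $x$. Then there is a signing for which every like pair $P$ has $|M(P)\cap X|\ge|X|/(8r^2)$.
\end{proposition}

\begin{proposition}\label{weights}
Let $\epsilon>0$ and let $n$ be sufficiently large. If $\delta(G)\ge n/2$ and $t(G)\ge n^\epsilon$, then there are a signing and a $t(G)$-weighting which serves every like pair.
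\end{proposition}

\begin{proposition}\label{colour}
There is a constant $t_0$ with the following property. If $\delta(G)\ge n/2$ and $t\ge\max\{t_0,t(G)\}$, then for every signing and every $t$-weighting $q$ there is a red--blue colouring in which every bad pair is a like pair not served by $q$.
\end{proposition}

\section{Proofs}

We first record some simple facts and deduce the theorems. The propositions are proved afterwards.

Counting the edges at a pair $P=\{u,v\}$ gives
\[
 s(P)\le|M(P)|=2s(P)+n-2-\deg(u)-\deg(v).
\]
Suppose that $\delta(G)\ge(n-1)/2$ and $t\ge t(G)$. Then $s(P)\ge1$ and
\begin{equation}\label{marks}
 \rho(u,v)\le|M(P)|\le2s(P).
\end{equation}
It follows that
\begin{equation}\label{count}
 \text{each vertex is in at most $4ts^2$ pairs of codegree at most $s$.}
\end{equation}
Applying Proposition~\ref{signs} to a ball which attains $t(G)$, and using (\ref{marks}), we obtain a signing such that
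\begin{equation}\label{global}
 s(P)\ge t(G)/16\quad\text{for every like pair $P$.}
\end{equation}
If $\delta(G)\ge n/2$, then all codegrees are at least $2$, and a tight pair $P=\{u,v\}$ has $M(P)=S(P)$. In other words,
\begin{equation}\label{tight}
 N[v]=(V\setminus N[u])\cup S(P).
\end{equation}
So partners are at $\rho$-distance at most $2$, each vertex has at most $4t$ partners, and each edge lies in $E(P)$ for at most $8t$ tight pairs $P$. If $\delta(G)>n/2$, there are no tight pairs.

\subsection{Proofs of Theorems~\ref{dirac}, \ref{below} and \ref{exact}}

\begin{proof}[Proof of Theorems~\ref{dirac} and \ref{exact}]
We may take the constant $t_0$ to be large. Let $\delta(G)\ge n/2$ and $t=\max\{t_0,t(G)\}$. The constant function $q=t^{-3/2}$ has all loads at most $16t^{-1/2}$, so it is a $t$-weighting. It serves every pair of codegree greater than $t^2$. By Proposition~\ref{colour}, for any signing, $b(G)$ is at most the number of like pairs of codegree at most $t^2$. In particular,
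\begin{equation}\label{bip}
 b(G)=0\quad\text{if $H_{t^2}(G)$ is bipartite.}
\end{equation}
In general, choose a vertex $w$ uniformly at random and give sign $1$ exactly to the vertices of $N[w]$. Then $P$ is like if and only if $w\in M(P)$. By (\ref{count}) there are at most $2nt^5$ pairs of codegree at most $t^2$, and by (\ref{marks}) each is like with probability at most $2t^2/n$. Hence
\begin{equation}\label{poly}
 b(G)\le4t^7.
\end{equation}

Now fix $\epsilon>0$ and let $n$ be large. If $t(G)\ge n^{\epsilon/2}$, then $b(G)=0$ by Propositions~\ref{weights} and \ref{colour}. Otherwise $t\le n^{\epsilon/2}$, so $b(G)\le4n^{7\epsilon/2}$ by (\ref{poly}), and $b(G)=0$ by (\ref{bip}) if $H_{n^\epsilon}(G)$ is bipartite. This proves the first statement of each theorem.

Suppose that $\delta(G)>n/2$. Then all loads are zero, so the constant function $t^{-2/3}$ is a $t$-weighting. If $t(G)\ge t_0$, it serves every like pair of the signing in (\ref{global}), and $b(G)=0$ by Proposition~\ref{colour}. Otherwise $t=t_0$, and the second statements follow from (\ref{poly}) and (\ref{bip}).
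\end{proof}

Given a signing, the \emph{initial colouring} makes an edge red if its ends have the same sign and blue otherwise. In it, all routes of unlike pairs are rainbow, and all routes of like pairs are monochromatic. To \emph{flip} an edge is to change its colour.

\begin{proof}[Proof of Theorem~\ref{below}]
Let $t=t(G)$. If $t<128\log n$, colour the edges uniformly at random. By (\ref{count}), the expected number of bad pairs is at most $2nt\sum_s s^22^{-s}=O(n\log n)$.

Otherwise, take the initial colouring for the signing in (\ref{global}), and flip each edge independently with probability $p=32(\log n)/t\le1/4$. A like pair of codegree $s$ is bad with probability $(1-2p(1-p))^s\le e^{-ps}\le n^{-2}$. An unlike pair of codegree $s$ is bad with probability at most $(2p)^s$. So the expected number of bad pairs is at most
\[
 1+2nt\sum_{s\ge1}s^2(2p)^s=O(ntp)=O(n\log n).
\]

For the lower bound, let $n=2k+1$ and $m=\lfloor\sqrt k\rfloor\ge3$. Take a clique $K$ of size $k+1-m$, an independent set $I$ of size $m$, and a clique $Y$ of size $k$. Partition $Y$ into sets $Y_u$, $u\in I$, each of size at least $m$, and join each $u\in I$ to all of $K\cup Y_u$. The vertices of $K\cup Y$ have degree $k$, and those of $I$ have larger degree.

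Consider any red--blue colouring. If the edges from $u\in I$ to $K$ use both colours, then each $v\in Y_u$ forms a bad pair with some $z\in K$, since $u$ is the only common neighbour of $v$ and $z$. Let $j$ be the number of other vertices of $I$. The common neighbours of two of these all lie in $K$, so two of them which send the same colour to $K$ form a bad pair. Therefore the number of bad pairs is at least
\[
 (m-j)m+\frac{j(j-2)}4\ge\frac{m(m-2)}4 ,
\]
which is positive and equal to $(1/8-o(1))n$.
\end{proof}

\subsection{Probabilistic tools}

We use the local lemma of Erd\H{o}s and Lov\'asz and a Chernoff bound in the following forms (see \cite{as}).

\begin{lemma}\label{lll}
Let $\mathcal A$ be a finite family of events, each determined by a specified subset of a set of independent random variables. Write $A\sim A'$ if $A$ and $A'$ are distinct members of $\mathcal A$ whose subsets meet. If there are numbers $x_A\in[0,1/2]$ such that
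\[
 \Pb(A)\le x_A\exp\Bigl(-2\sum_{A'\sim A}x_{A'}\Bigr)
\]
for all $A\in\mathcal A$, then with positive probability no event of $\mathcal A$ occurs.
\end{lemma}

This follows from the usual general form, since $1-x\ge e^{-2x}$ for $0\le x\le1/2$.

\begin{lemma}\label{chernoff}
If $Z$ is a sum of independent indicator variables and has mean $\mu$, then $\Pb(Z\le\mu/2)\le e^{-\mu/8}$.
\end{lemma}

\subsection{Proof of Proposition~\ref{signs}}

It suffices to show that the pairs $P$ with $|M(P)\cap X|<|X|/(8r^2)$ form a bipartite graph. Suppose that they contain an odd cycle $u_1\ldots u_m$, and write $P_i=\{u_i,u_{i+1}\}$, with indices modulo $m$.

Let $a(u,y)=1$ if $u\in N[y]$ and $a(u,y)=-1$ otherwise, so that $a$ is symmetric. For a vertex $y$, let
\[
 I(y)=\{i:y\in M(P_i)\}=\{i:a(u_i,y)=a(u_{i+1},y)\}.
\]
The cyclic sequence $a(u_i,y)$ changes sign an even number of times and $m$ is odd, so $|I(y)|$ is odd.

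Let $y\in X$. For some $\eta\in\{-1,1\}$, we have $a(u,y)=\eta a(u,x)$ for all but at most $r$ vertices $u$. Let $W_y$ be the set of exceptional vertices on the cycle. Then $I(x)\triangle I(y)$ consists of those $i$ for which exactly one vertex of $P_i$ is in $W_y$. In particular, $|I(x)\triangle I(y)|\le2r$.

If $|I(x)|\ge3r$, then $I(y)$ contains at least a third of $I(x)$ for every $y\in X$. So some $M(P_i)$ contains at least a third of $X$, a contradiction.

Hence $|I(x)|\le3r-1$. We claim that for every $y\in X$, some index in $I(y)$ is within cyclic distance $r$ of $I(x)$. This is clear if the two sets meet. If they do not, then $I(x)\cup I(y)$ is the set of indices of the cycle edges leaving $W_y$. Each maximal run of consecutive vertices of $W_y$ is bounded by two such edges, and this splits $I(x)\cup I(y)$ into sets of size two. As $|I(x)|$ is odd, some run is bounded by one index from $I(x)$ and one from $I(y)$. The run has at most $r$ vertices, which proves the claim.

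So $X$ is covered by at most $(3r-1)(2r+1)\le8r^2$ of the sets $M(P_i)$. This again contradicts the choice of the cycle.
\qed

\subsection{Proof of Proposition~\ref{weights}}

\subsubsection{Overview}

Throughout this section $t=t(G)\ge n^\epsilon$, and $n$, and hence $t$, is sufficiently large in terms of $\epsilon$. By (\ref{global}), weights of order $(\log t)/t$ would serve all like pairs. The difficulty is that an edge may lie on routes of about $t$ tight pairs, and then its load is too large.

Call $u$ \emph{$\kappa$-heavy for $x$} if at least $\kappa$ tight pairs $P$ have $x\in P$ and $u\in S(P)$. Since $x$ has at most $4t$ partners,
\begin{equation}\label{heavy}
 \text{at most $8t/\kappa$ vertices are $\kappa$-heavy for $x$.}
\end{equation}
Vertices with the same closed neighbourhood are \emph{twins}. Twins are at $\rho$-distance $0$ and have the same partners. A class of twins is \emph{large} if it has at least $t^{0.95}$ vertices.

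If some large class has at least $t^{0.9}$ partners, we will use that class and its partners to define the signing, and to supply routes for all like pairs. If not, we will show that the signing can be chosen so that edges of large load are never needed.

\subsubsection{First case: A large class with many partners}

Suppose that $x$ lies in a large class and has at least $t^{0.9}$ partners. Give sign $1$ to $V^+=N[x]$ and sign $-1$ to $V^-=V\setminus N[x]$, and call these sets the two \emph{sides}. Let $h=\lceil t^{0.9}\rceil$. Choose a set $A^+\subseteq V^+$ of $h$ twins of $x$ and a set $A^-\subseteq V^-$ of $h$ partners of $x$, and let $A=A^+\cup A^-$.

By (\ref{tight}), each vertex of $A$ is adjacent to all other vertices on its own side. On the opposite side, a vertex of $A^+$ has no neighbours, and a vertex of $A^-$ has exactly two. So a like pair contains no vertex of $A$, and the $h$ vertices of $A$ on its side are among its common neighbours. In particular, all tight pairs are unlike.

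\begin{lemma}\label{sets}
There are sets $U_a\subseteq V$, $a\in A$, with the following properties.
\begin{itemize}
\item[(i)] If $u\in U_a$, then at most $t^{0.6}$ tight pairs $P$ have $a\in P$ and $u\in S(P)\subseteq U_a$.
\item[(ii)] Every vertex lies in $U_a$ for at least $t^{0.7}/20$ vertices $a\in A$ on its own side.
\end{itemize}
\end{lemma}

\begin{proof}
For $a\in A$, form the multigraph on $V$ with an edge $S(P)$ for each tight pair $P$ containing $a$. It has at most $4t$ edges, so at most $8t^{0.2}$ vertices have degree at least $t^{0.8}$. Make each of these a part by itself. Following Lov\'asz \cite{lovasz}, divide the other vertices into $\lceil t^{0.2}\rceil$ parts with as few edges inside parts as possible. Each vertex then has degree at most $t^{0.6}$ within its part, as otherwise moving it to another part would reduce that number.

There are at most $10t^{0.2}$ parts in all. Let $U_a$ be a uniformly random one, chosen independently for different $a$. Then (i) holds. For a given vertex, the count in (ii) has mean at least $t^{0.7}/10$. By Lemma~\ref{chernoff}, (ii) fails with probability at most $n\exp(-t^{0.7}/80)<1$.
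\end{proof}

Say that a tight pair $P$ \emph{touches} $A$ if $P\cup S(P)$ meets $A$. If $a\in A\cap S(P)$, then $P$, being unlike, contains a neighbour of $a$ on the side opposite to $a$. There are at most $2h$ such neighbours altogether. So every tight pair touching $A$ contains one of at most $4h$ given vertices, and the routes of these pairs use at most $4h\cdot4t\cdot4\le t^2$ edges.

Call an edge \emph{fast} if it has the form $au$, where $a\in A$ and $u\in U_a\setminus A$ are on the same side and $a$ is not $t^{0.6}$-heavy for $u$. Call an edge \emph{slow} if it is not fast and lies on no route of a tight pair touching $A$. Give weight $t^{-2/3}$ to fast edges, weight $t^{-2}$ to slow edges, and weight $0$ to the remaining edges, of which there are at most $t^2$.

We check the loads. The routes of a tight pair contain no slow edge if it touches $A$, and no fast edge if it does not. So a slow edge has load at most $16t\cdot t^{-2}$. Now let $e=au$ be fast. The tight pairs $P$ with $u\in P$ and $a\in S(P)$ contribute at most $2t^{0.6}t^{-2/3}$ to $\lambda(e)$. Any other tight pair with $e\in E(P)$ has the form $P=\{a,y\}$ with $S(P)=\{u,w\}$, and $y$ is on the side opposite to $a$ and $u$.

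The edge $yw$ is not fast. Otherwise $y$ and $w$ would be on the same side, so $w$ would be a neighbour of $a$ on the opposite side, forcing $a,u\in V^-$ and $y,w\in V^+$. Then both $y$ and $w$ would have a neighbour in $V^-$, so neither could lie in $A^+$. The edge $aw$ is fast only if $w\in U_a$, which by Lemma~\ref{sets}(i) happens for at most $t^{0.6}$ of these pairs. Hence $\lambda(e)\le3t^{0.6-2/3}\le1/100$, and we have a $t$-weighting $q$.

Finally, let $P$ be a like pair and $u\in P$. By Lemma~\ref{sets}(ii) and (\ref{heavy}), at least $t^{0.7}/20-8t^{0.4}\ge t^{0.7}/30$ fast edges meet $u$, and all of them lie in $E(P)$. So $q(P)\ge t^{1/30}/30\ge100\log t$. This shows that $P$ is served if $s(P)\le t^3$. If $s(P)>t^3$, then also $q(P)\ge(2s(P)-t^2)t^{-2}\ge s(P)/t^3$, and again $P$ is served.

\subsubsection{Second case: Every large class has few partners}

Now suppose that every large class has fewer than $t^{0.9}$ partners. Call a vertex $x$ \emph{$\kappa$-awkward} if at least two vertices are $\kappa$-heavy for $x$.

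\begin{lemma}\label{awkward}
If $t^{0.999}\le\kappa\le t$, then every ball $B(z,4)$ contains at most $t^{0.96}$ $\kappa$-awkward vertices.
\end{lemma}

\begin{proof}
All partners of vertices of $B(z,4)$ lie in $B(z,6)$. This ball has at most $36t$ vertices and is a union of twin classes, so it contains at most $36t^{0.05}$ large classes. Therefore at most $36t^{0.95}$ vertices of $B(z,4)$ have a partner in a large class. It remains to count the others.

For $Q\subseteq V$, let $F(Q)$ be the set of those $y\in B(z,6)$, not in a large class, for which $N[y]$ consists of $Q$ and one further vertex. Call $Q$ \emph{popular} if $|F(Q)|\ge\kappa$. If $Q\ne Q'$, then every $y\in F(Q)\cap F(Q')$ has $N[y]=Q\cup Q'$, so $|F(Q)\cap F(Q')|<t^{0.95}$. If there were $j=\lceil72t/\kappa\rceil$ popular sets, the corresponding sets $F(Q)$ would cover at least $j\kappa-j^2t^{0.95}>36t$ vertices. So there are $O(t^{0.001})$ popular sets.

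Let $x\in B(z,4)$ have no partner in a large class, and let $u\ne u'$ be $\kappa$-heavy for $x$. By (\ref{tight}), the sets
\[
 Q=(V\setminus N[x])\cup\{u\}\qquad\text{and}\qquad Q'=(V\setminus N[x])\cup\{u'\}
\]
are popular. Since $Q\cap Q'$ determines $N[x]$, the vertex $x$ lies in one of $O(t^{0.002})$ twin classes. Its class is not large, because $x$ has at least $\kappa\ge t^{0.9}$ partners. In total there are $O(t^{0.952})$ $\kappa$-awkward vertices in $B(z,4)$.
\end{proof}

Call a pair $P$ \emph{$\kappa$-blocked} if for more than half of the vertices $x\in S(P)$, both vertices of $P$ are $\kappa$-heavy for $x$.

\begin{lemma}\label{unblocked}
There are $\kappa\in[t^{0.999},t]$ and a signing such that every like pair has codegree at least $\kappa(\log t)^2/64$ and is not $\kappa$-blocked.
\end{lemma}

\begin{proof}
A \emph{$k$-fan} with \emph{centre} $z$ is a set of $\lceil k\rceil$ partners of $z$. It is contained in $B(z,2)$. Let $m(k)$ be the largest number of pairwise disjoint $k$-fans. Let $\ell=\lceil100/\epsilon\rceil$ and $\kappa_i=t^{0.999}(\log t)^{2i}$, and note that $\kappa_{\ell+1}\le t$.

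If $m(\kappa_\ell)=0$, then no vertex is $\kappa_\ell$-heavy for another, and we can take $\kappa=\kappa_\ell$ with the signing in (\ref{global}). Otherwise $m(\kappa_0)/m(\kappa_\ell)\le n\le t^{1/\epsilon}$. So for some $i<\ell$, the numbers $\kappa=\kappa_i$ and $\kappa'=\kappa_{i+1}$ satisfy
\[
 0<m(\kappa)\le t^{0.01}m(\kappa').
\]

Fix $m(\kappa)$ disjoint $\kappa$-fans, and a centre for each. Every $\kappa$-awkward vertex is the centre of a $\kappa$-fan. This fan meets one of the fixed fans, so the vertex is within distance $4$ of one of the fixed centres. By Lemma~\ref{awkward}, there are at most $m(\kappa)t^{0.96}$ $\kappa$-awkward vertices. Double counting with (\ref{heavy}) now gives
\[
 \sum_{P\ \kappa\text{-blocked}}s(P)\le m(\kappa)t^{0.96}(8t/\kappa)^2\le64\,m(\kappa')\,t^{0.972}.
\]

Next take $m(\kappa')$ disjoint $\kappa'$-fans. For each such fan $X$, Proposition~\ref{signs} with $r=2$ gives a signing $\sigma_X$ whose like pairs $P$ all have $|M(P)\cap X|\ge\kappa'/32$. By (\ref{marks}), these pairs have $s(P)\ge\kappa'/64$. Moreover, as the fans are disjoint, a given pair $P$ is like for at most $64s(P)/\kappa'$ of the fans. So the average over $X$ of the number of $\kappa$-blocked like pairs is at most $64^2t^{0.972}/\kappa'<1$, and some $\sigma_X$ has none.
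\end{proof}Take $\kappa$ and the signing from Lemma~\ref{unblocked}. Give an edge weight $1/(400\kappa)$ if neither of its ends is $\kappa$-heavy for the other, and weight $0$ otherwise. An edge of positive weight lies on routes of at most $2\kappa$ tight pairs, so its load is at most $1/100$. Thus we have a $t$-weighting $q$.

Let $P$ be a like pair of codegree $s$. For at least $s/2$ vertices $x\in S(P)$, some vertex of $P$ is not $\kappa$-heavy for $x$. By (\ref{heavy}), at most $16t/\kappa\le s/4$ of these $x$ are $\kappa$-heavy for a vertex of $P$. So at least $s/4$ edges of $E(P)$ have positive weight, and $q(P)\ge s/(1600\kappa)$. Since $s\ge\kappa(\log t)^2/64$ and $\kappa\le t$, the pair $P$ is served. This completes the proof of Proposition~\ref{weights}.
\qed

\subsection{Proof of Proposition~\ref{colour}}

Start with the initial colouring and flip each edge $e$ with probability $q(e)$, independently. We apply Lemma~\ref{lll} to two kinds of events, assuming throughout that $t_0$ is large.

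For each unlike pair $P$, and each set $T$ of edges of positive weight consisting of one edge from every route of $P$, let $A_{P,T}$ be the event that all edges of $T$ are flipped. It depends only on the edges of $T$. Let
\[
 x_{P,T}=2^{s(P)}\,\Pb(A_{P,T})=2^{s(P)}\prod_{e\in T}q(e).
\]
If none of these events occurs, then every unlike pair has a route with no flipped edge, and so is not bad.

For each like pair $P$ served by $q$, let $A_P$ be the event that $P$ is bad. It depends only on the edges of $E(P)$. Let $x_P=e^{-q(P)/2}$. A route of $P$ with edges $f,f'$ becomes rainbow if exactly one of them is flipped, which has probability at least $0.9(q(f)+q(f'))$. Hence
\begin{equation}\label{like}
 \Pb(A_P)\le e^{-0.9q(P)}.
\end{equation}
All the numbers $x_{P,T}$ and $x_P$ are at most $1/2$.

Fix an edge $e$ of positive weight. If $e\in E(P)$, then $P$ contains an end of $e$, so by (\ref{count}) this holds for at most $8ts^2$ pairs of codegree $s$. Using the load for $s=2$, we obtain
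\begin{equation}\label{edgesum}
 \sum_{(P,T):\,e\in T}x_{P,T}\le q(e)\Bigl(4\lambda(e)+\sum_{s\ge3}8ts^2\,2^s\,(2t^{-2/3})^{s-1}\Bigr)\le\frac{q(e)}{20},
\end{equation}
since the sum over $s$ is $O(t^{-1/3})$. For an edge of weight $0$, the left-hand sum is empty.

A served pair of codegree $s$ has $q(P)/2\ge25\log t+s/(4t^3)$. So for each vertex $v$, summing over the served like pairs which contain $v$ gives
\begin{equation}\label{vertexsum}
 \sum_{P\ni v}x_P\le\sum_{s\ge2}4ts^2\,t^{-25}e^{-s/(4t^3)}=O(t^{-15})\le t^{-14}.
\end{equation}

Now let $A$ be an event of either kind, belonging to a pair $P$ of codegree $s\ge2$. If $A_{P'}\sim A$, then $P'$ contains one of the $s+2\le2s$ vertices of $P\cup S(P)$. By (\ref{vertexsum}), the numbers $x_{P'}$ of these events sum to at most $2st^{-14}$. The events of the first kind are handled by summing (\ref{edgesum}) over the edges on which $A$ depends.

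If $A=A_{P,T}$, it follows that
\[
 \sum_{A'\sim A}x_{A'}\le\frac{s}{20}+2st^{-14}\le\frac{s}{10}.
\]
The condition of Lemma~\ref{lll} holds because $2^se^{-s/5}\ge1$. If $A=A_P$, then $s\le t^3q(P)$, and so
\[
 \sum_{A'\sim A}x_{A'}\le\frac{q(P)}{20}+2st^{-14}\le\frac{q(P)}{10}.
\]
The condition holds by (\ref{like}), because $x_Pe^{-q(P)/5}=e^{-0.7q(P)}$.

Therefore some set of flips avoids all the events. In the resulting colouring, no unlike pair and no served like pair is bad.
\qed

\end{document}
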